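\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Ind}{\mathrm{Ind}}
\title{On Ramanujan's claims about the non-divisibility of the tau function:
the non-exceptional primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11N37, 11F33, 11R42, 11Y60}}

\begin{abstract}
\noindent For five small primes $q$, Ramanujan claimed that the number of $n\le x$
with $q\nmid\tau(n)$ equals $C\int_1^x\log^{-\delta}t\,dt+O(x\log^{-r}x)$ for every $r$.
Moree disproved this for $r>1+\delta$. We disprove the claim for every odd prime.
We obtain the optimal range $r>1+\delta$ for all large primes, using the recent
zero-free half-plane for Dedekind zeta functions, and for all odd primes under the
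generalized Riemann hypothesis. We also determine the lower limit of the associated
Euler--Kronecker constants.
\end{abstract}

\section{Introduction}
Ramanujan's manuscript on $p(n)$ and $\tau(n)$, edited by Berndt and Ono \cite{BO},
asks repeatedly how often $\tau(n)$ escapes divisibility by a prime $q$. Let $t_n=1$ if
$q\nmid\tau(n)$, and let $t_n=0$ if $q\mid\tau(n)$. For $q=3,5,7,23,691$ the manuscript
asserts that, with suitable constants $C$ and $\delta$,
\begin{equation}\label{claim}
\sum_{n\le x}t_n=C\int_1^x\frac{dt}{\log^{\delta}t}+O\left(\frac{x}{\log^r x}\right)
\end{equation}
for every $r>0$. These five primes and the prime $2$ are called {\it exceptional}.
The case $q=2$ is of a different kind, since $\tau(n)$ is odd only for odd squares.
Throughout, $q$ is an odd prime.

Serre \cite{Se} showed that the main term has the right shape for every $q$, with
$\delta=q/(q^2-1)$ if $q$ is not exceptional. His work gives
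$$\sum_{n\le x}t_n=\frac{Cx}{\log^\delta x}\left(1+\frac{\delta(1-\gamma_q)}{\log x}
+O\left(\frac1{\log^2x}\right)\right),$$
where $\gamma_q$ is the {\it Euler--Kronecker constant} defined in Section \ref{general}.
So (\ref{claim}) is true for $r\le1+\delta$, and it is false for all $r>1+\delta$ precisely
when $\gamma_q\ne0$. Moree \cite{Mo}, who writes $B_t$ for $-\gamma_q$, computed this
constant for Ramanujan's five primes and so refuted all five claims. Ciolan, Languasco
and Moree \cite{CLM} treated the exceptional primes of five further cusp forms, apart from
one case that was completed by Charlton, Medvedovsky and Moree \cite{CMM}.

These results rest on evaluating Dirichlet $L$-series or zeta functions of fields of small
degree. For a non-exceptional prime one meets instead a non-solvable field of degree
$q^3-q$. The validity of (\ref{claim}) for such primes is recorded as an open problem in
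\cite[\S1.2.2]{CLM}, and we know of no earlier result on the sign of $\gamma_q$ for any
of them.

We prove the following (Theorem \ref{main}).
\begin{itemize}
\item For every odd prime $q$, the formula (\ref{claim}) is false for large $r$.
This answers the question of \cite{CLM}, and is the easy part.
\item We have $\gamma_q\ge\gamma-O(\log q/q)$, where $\gamma$ is Euler's constant. Hence, for
all large $q$, (\ref{claim}) is false for every $r>1+\delta$.
\item Under the generalized Riemann hypothesis (GRH) we have $\gamma_q>0$ for every odd
prime $q$, so that (\ref{claim}) holds if and only if $r\le1+\delta$.
\end{itemize}
In Section \ref{lehmer} we show that $\liminf\gamma_q=\gamma$ if and only if Lehmer's
conjecture $\tau(n)\ne0$ is true.

The second statement and Section \ref{lehmer} use the zero-free half-plane quoted as
Theorem \ref{half}, which at present is available only in preprints. The first and third
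statements do not use it. With the width $1/32$ announced for that half-plane, the second
statement covers all $q>1650$. For the non-exceptional primes below this bound we have
not been able to obtain the optimal range without GRH.

We do not compute $\gamma_q$. Instead we observe that every prime $p$ with $q\mid\tau(p)$
pushes $\gamma_q$ upwards, so that the small primes, about which we know least, may be
discarded. The large primes are controlled by an explicit formula, after two dihedral
subgroups have reduced the problem to fields of degree about $q^2$. The explicit formula
is a variant of that of Ihara \cite{Ih}, with a different weight. Passing to subgroups is a
familiar device in this subject \cite{MMS}, and it is shown in \cite{CMM} that generating series
of this type can always be expressed through Dedekind zeta functions. For Euler's function
in place of $\tau$, convergence of the constants to $\gamma$ was proved by Ford, Luca and
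Moree \cite{FLM}.

\section{Some general results}\label{general}
Put $T(s)=\sum_{n\ge1}t_nn^{-s}$. Let $\delta\in(0,1)$ be the density of the primes $p$ with
$q\mid\tau(p)$, and put $H(s)=(s-1)^{1-\delta}T(s)$.

\begin{Thm}\label{serre} {\rm \cite[Th\'eor\`eme 2.8]{Se}}.
The function $H$ is holomorphic and non-zero near $s=1$. If
$H(s)/s=\sum_{j\ge0}e_j(s-1)^j$, then for every $J\ge0$,
$$\sum_{n\le x}t_n=\frac{x}{\log^\delta x}\left(\sum_{j=0}^J
\frac{e_j}{\Gamma(1-\delta-j)\log^jx}+O\left(\frac1{\log^{J+1}x}\right)\right).$$
\end{Thm}
We put $C=e_0/\Gamma(1-\delta)$ and $\gamma_q=H'(1)/H(1)$.

\begin{Cor}\label{order}
There are an integer $k\ge1$ and a constant $c\ne0$ such that
\begin{equation}\label{diff}
\sum_{n\le x}t_n-C\int_1^x\frac{dt}{\log^\delta t}\sim\frac{cx}{\log^{k+\delta}x}.
\end{equation}
If $\gamma_q\ne0$, then $k=1$ and $c=-\delta\gamma_qC$.
\end{Cor}
{\it Proof}. The function $H$ is holomorphic on a neighbourhood of $[1,\infty)$. It is
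unbounded there, because $T(s)\ge1$. Hence $H(s)-e_0$ vanishes at $s=1$ to some finite order
$k$, with leading coefficient $h\ne0$. By partial integration, $C\int_1^x\log^{-\delta}t\,dt$
has the expansion of Theorem \ref{serre} with $e_j$ replaced by $(-1)^je_0$, the $j$th
coefficient of $e_0/s$. Subtracting gives (\ref{diff}) with $c=h/\Gamma(1-\delta-k)$.
If $\gamma_q\neq0$, then $k=1$ and $h=e_0\gamma_q$. \qed

\begin{Thm}\label{half} {\rm \cite[Theorem 1.1]{CT}}.
There is an absolute constant $\eta\in(0,1/2]$ such that no Dedekind zeta function has
a zero with $\Re s>1-\eta$.
\end{Thm}
This result of Cureton and Thorner extends the theorem of OpenAI \cite{OA} for
$\mathbb Q(\sqrt{-3})$ and for Dirichlet $L$-functions; see also Liu \cite{Li}. It is reported
with $\eta=1/6000$ in \cite{FSW}, and with $\eta=1/32$ in \cite{X1}. We keep $\eta$ as a
parameter. GRH is the assertion that $\eta=1/2$ is admissible. (A proof of GRH for Dedekind zeta
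functions is claimed in \cite{X2}. We have not verified it and do not use it.)

We need bounds for two sums over zeros. Put
$$W(s)=\frac{9}{4s(s+\frac12)^2}.$$

\begin{Lem}\label{zeros}
Let $M$ be a totally complex field of degree $n\ge3$ and root discriminant at most $e^\ell$.
Let $\rho$ run over the non-trivial zeros of $\zeta_M$, with multiplicity.

\noindent {\rm (i)} If $\zeta_M$ has no zero with $\Re s>1-\eta$, then
$\sum_\rho|\rho(1-\rho)|^{-1}\le2n\ell/\eta$.

\noindent {\rm (ii)} Suppose that $\ell\ge4.6$ and that $\zeta_M$ satisfies the Riemann
hypothesis. Then, with $A=1.591\,n(\ell-3)+72$,
$$\sum_\rho\frac{|W(\rho)|}{|1-\rho|}\le A,\qquad \sum_\rho\frac1{|\rho(1-\rho)|}\le1.4A.$$
\end{Lem}
{\it Proof}. Write $\psi=\Gamma'/\Gamma$ and $v=\Im\rho$. For $\sigma>1$ we have (see \cite{St})
\begin{equation}\label{stark}
Z(\sigma):=\sum_\rho\Re\frac1{\sigma-\rho}=\frac1\sigma+\frac1{\sigma-1}+\frac{\log|d_M|}2
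+\frac n2\bigl(\psi(\sigma)-\log2\pi\bigr)+\frac{\zeta_M'}{\zeta_M}(\sigma).
\end{equation}
The last term is negative and its derivative is positive.

(i) Here $\eta\le\Re\rho\le1-\eta$, so
$|\rho(1-\rho)|\ge\Re(\rho(1-\rho))\ge\eta/2+v^2\ge\eta(2+v^2)/4$.
Also $\Re(2-\rho)^{-1}\ge(2+v^2)^{-1}$. The sum is therefore at most $4Z(2)/\eta$.
Since $\psi(2)-\log2\pi<-1$, we have $Z(2)\le n\ell/2$.

(ii) Let $b=1/\sqrt2$ and $\sigma=\frac12+b$. Then $\psi(\sigma)=-0.2800\cdots$ and
$\psi'(\sigma)=1.2569\cdots$. By (\ref{stark}) and its derivative,
\begin{align*}
\sum_\rho\frac b{\frac12+v^2}&=Z(\sigma)\le4\sqrt2+\frac n2(\ell-2.117),\\
\sum_\rho\frac b{(\frac12+v^2)^2}&=Z(\sigma)-bZ'(\sigma)\le16\sqrt2+\frac n2(\ell-3).
\end{align*}
Now
$$\frac{|W(\rho)|}{|1-\rho|}=\frac{9/4}{(\frac14+v^2)(1+v^2)}\le\frac{9/4}{(\frac12+v^2)^2},
\qquad \frac1{|\rho(1-\rho)|}\le\frac2{\frac12+v^2}.$$
As $9\sqrt2/8<1.591$, the first sum is at most $A$. The second is at most
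$16+\sqrt2\,n(\ell-2.117)$, which is less than $1.4A$ for $\ell\ge4.6$. \qed

\section{Divisibility of tau by a non-exceptional prime}\label{nonexc}
In this section and the next two, $q$ is not exceptional unless we say otherwise.
In particular $q\ge11$.

Let $\omega$ be the cyclotomic character modulo $q$. Deligne's representation modulo $q$
attached to $\Delta$ is unramified outside $q$, has determinant $\omega^{11}$, and has trace
$\tau(p)$ at a Frobenius element at $p\neq q$. Its image contains ${\rm SL}_2(\mathbb F_q)$
\cite{SD}, and its determinant takes non-square values. The projective representation therefore
cuts out a field $K$ with group $G={\rm PGL}_2(\mathbb F_q)$.

For $p\ne q$ let $\sigma_p\in G$ be a Frobenius element. Let $\nu_p$ be its order, except that
$\nu_p=q$ if $\sigma_p=1$. Modulo $q$ we have $\tau(p^j)\equiv\sum_{i=0}^j\alpha^i\beta^{j-i}$,
with $\alpha,\beta$ the Frobenius eigenvalues. So $q\mid\tau(p^j)$ if and only if
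$\nu_p\mid j+1$, and the Euler factor of $T(s)$ at $p$ is
$$\frac{1-p^{-(\nu_p-1)s}}{(1-p^{-s})(1-p^{-\nu_ps})}.$$
Since $\tau(q^j)\equiv\tau(q)^j\pmod q$, the factor at $q$ is $(1-q^{-s})^{-1}$ or $1$. Hence
\begin{equation}\label{logder}
\frac{T'}{T}(s)=\frac{\zeta'}{\zeta}(s)+\sum_pa_p(s),\qquad
a_p(s)=\frac{(\nu_p-1)\log p}{p^{(\nu_p-1)s}-1}-\frac{\nu_p\log p}{p^{\nu_ps}-1}\quad(p\ne q),
\end{equation}
where $a_q(s)$ is $0$ or $\log q/(q^s-1)$. The point to notice is that $a_p(1)\ge0$ for all $p$,
because $j/(p^j-1)$ decreases with $j$. If $\nu_p=2$, then $a_p(1)=\log p/(p+1)$.

Let $\phi$ be the indicator function of the involutions of $G$, that is, of the elements of
trace zero. They form two conjugacy classes. The split involutions have eigenvalues in
$\mathbb F_q$ and centralizers of order $2(q-1)$. The non-split ones have centralizers of order
$2(q+1)$.

Let $A_1\subset G$ be a non-split torus, which is cyclic of order $q+1$, and let $D_1$ be its
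normalizer. Let $D_2$ be the group of maps $z\mapsto\pm z+a$ of the projective line, and let
$A_2$ be its subgroup of translations. Denote by $\chi_i$ the non-trivial character of
$D_i/A_i$, and put
$$c_1=\frac1{q+1},\qquad c_2=\frac1{q^2-1},\qquad\text{so that}\quad c_1+c_2=\delta.$$

\begin{Lem}\label{dihedral}
We have $\phi=c_1\Ind_{D_1}^G(1-\chi_1)+c_2\Ind_{D_2}^G(1-\chi_2)$.
\end{Lem}
{\it Proof}. The function $1-\chi_i$ equals $2$ on $D_i\setminus A_i$, which consists of
involutions, and vanishes on $A_i$. Its induction takes at $g$ the value $2|C_G(g)|/|D_i|$
times the number of conjugates of $g$ in $D_i\setminus A_i$.

The elements of $D_1\setminus A_1$ are represented by the maps $z\mapsto az^q$ of
$\mathbb F_{q^2}$. Such a map is split if and only if the norm of $a$ is a square, so there are
$(q+1)/2$ elements of each kind. Thus $\Ind(1-\chi_1)$ equals $q-1$ on split and $q+1$ on
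non-split involutions. All $q$ elements of $D_2\setminus A_2$ are split. Thus $\Ind(1-\chi_2)$
equals $2(q-1)$ on split involutions and $0$ elsewhere. Finally,
$c_1(q-1)+2c_2(q-1)=c_1(q+1)=1$. \qed\\

Let $E_i$ and $M_i$ be the subfields of $K$ fixed by $D_i$ and $A_i$. The degrees of $M_1$ and
$M_2$ are $n_1=q(q-1)$ and $n_2=q^2-1$, and so
\begin{equation}\label{degrees}
c_1n_1+c_2n_2=\frac{q^2+1}{q+1}<q.
\end{equation}
Complex conjugation is a split involution, and neither $A_1$ nor $A_2$ contains one. Hence both
$M_i$ are totally complex. The next lemma is a case of the bounds of Moon and Taguchi \cite{MT};
we include its short proof.

\begin{Lem}\label{disc}
The root discriminants of $K$, $M_1$ and $M_2$ are at most $e^\ell$, where
$\ell=(1+11/q)\log q$.
\end{Lem}
{\it Proof}. It suffices to treat $K$, and we may suppose that $q$ is wildly ramified. By the
theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Ed}, inertia at $q$ then acts by
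matrices $\left(\begin{smallmatrix}\omega^{11}&*\\0&1\end{smallmatrix}\right)$. Its image in $G$
has order $qe$, where $e=(q-1)/d$ and $d=\gcd(11,q-1)$.

Let $b\ge1$ be the unique positive break in the lower ramification filtration. The tame quotient
acts on the wild inertia group through $\omega^{11}$, and also through $\omega^{db}$
\cite[Ch.~IV, Prop.~9]{LF}. So $db\equiv11\pmod{q-1}$. Moreover $b\le qe/(q-1)$
\cite[Ch.~IV, \S2, Ex.~3]{LF}, that is, $db\le q$. It follows that $db\le11$. The different has
exponent $qe-1+b(q-1)$. Dividing by $qe$ gives less than $1+db/q$. \qed\\

For every $q\ge11$ we have $4.6<\ell\le2\log q$.

Let $\phi(p^j)\in[0,1]$ be the mean of $\phi$ over $\sigma_p^jI_p$, where $I_p$ is an inertia
group and $\sigma_p$ a Frobenius element. For $p\ne q$ this is $1$ if $\nu_p$ is even and $j$ is an
odd multiple of $\nu_p/2$, and it is $0$ otherwise. By Lemma \ref{dihedral} and the Artin formalism,
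$$F(s):=\sum_{n\ge1}\frac{\Lambda(n)\phi(n)}{n^s}
=-\sum_{i=1}^2c_i\left(\frac{\zeta_{E_i}'}{\zeta_{E_i}}(s)-\frac{L'}{L}(s,\chi_i)\right).$$
Here $L(s,\chi_i)=\zeta_{M_i}(s)/\zeta_{E_i}(s)$ is an entire Hecke $L$-function. For $\rho\ne1$ put
$$m_\rho=\sum_{i=1}^2c_i\bigl({\rm ord}_\rho\,\zeta_{E_i}-{\rm ord}_\rho\,L(\cdot,\chi_i)\bigr).$$
In the critical strip we then have
\begin{equation}\label{mult}
|m_\rho|\le c_1\,{\rm ord}_\rho\,\zeta_{M_1}+c_2\,{\rm ord}_\rho\,\zeta_{M_2}.
\end{equation}
Since $\phi$ is $0$ at the identity and $1$ at complex conjugation, the functional equations
give $m_{-j}=(-1)^j/2$ for $j\ge1$, and $m_0=\frac12-\delta$.

Next we choose a weight. The function $u(y)=9-9\sqrt y+\frac92\sqrt y\log y$ has derivative
$\frac94y^{-1/2}\log y$, so it decreases from $9$ to $0$ on $(0,1]$. For $\Re s>0$,
$$\int_0^1u(y)y^{s-1}dy=W(s),\qquad\text{and}\qquad
W(1)=1,\quad W'(1)=-\tfrac73,\quad W(\tfrac12)=\tfrac92.$$
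Put $g(y)=\int_0^{\min(y,1)}u(z)\,dz$. Then $g(y)\le\min(1,9y)$, the ratio $g(y)/y$ is
non-increasing, and $g(y)=1$ for $y\ge1$.

Fix $X\ge\max(500^2,q^2)$ and define
\begin{align*}
\lambda_p&=a_p(1)-\log p\sum_{j\ge1}\frac{\phi(p^j)}{p^j}\,g\Bigl(\frac{p^j}X\Bigr),\\
R&=\delta\Bigl(\log X-\frac73\Bigr)+\sum_{0<\Re\rho<1}\frac{|m_\rho|}{|1-\rho|}
\left(|W(\rho)|X^{\Re\rho-1}+\frac9{X|\rho|}\right).
\end{align*}

\begin{Lem}\label{explicit}
We have $\gamma_q=\gamma+\sum_p\lambda_p+E$, where
$$E\ge-1.0001\Bigl(R+\frac{5\log X}X\Bigr)\qquad\text{and}\qquad |E|\ll R+\frac{\log X}X,$$
with an absolute implied constant.
\end{Lem}
{\it Proof}. Let $B=\lim_{s\to1}(F(s)-\delta/(s-1))$ and
$P=\sum_n\Lambda(n)\phi(n)(1-g(n/X))/n$. Uniformly for $s\ge1$, the difference between $a_p(s)$
and the contribution of the powers of $p$ to $F(s)$ is $O(p^{-2}\log p)$ for $p\neq q$. So
(\ref{logder}) gives
$$\gamma_q=\gamma+B+\sum_p\Bigl(a_p(1)-\log p\sum_{j\ge1}\frac{\phi(p^j)}{p^j}\Bigr)
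=\gamma+\sum_p\lambda_p+B-P.$$
Thus $E=B-P$.

The functions $(s-1)\zeta_{E_i}(s)$ and $L(s,\chi_i)$ are entire of order one and do not vanish at
$s=1$. Their Hadamard products give
$$\frac{F(s)}{s-1}=\frac\delta{(s-1)^2}+\frac B{s-1}+\sum_\rho\frac{m_\rho}{(1-\rho)(s-\rho)},$$
where the trivial zeros are included. Multiply by $W(s)X^{s-1}/2\pi i$ and integrate over
$\Re s=2$. Termwise integration is allowed, since $W(s)\ll|s|^{-3}$. With $w=1-g(1/X)$ we obtain
$$P-wB=\delta\int_{1/X}^1u(y)\log(Xy)\,dy
+\sum_\rho\frac{m_\rho}{1-\rho}\int_{1/X}^1u(y)(Xy)^{\rho-1}dy.$$
The first integral lies between $0$ and $\log X-\frac73+9/X$. The trivial zeros contribute at most
$$\frac{9\log X}{2X}+\sum_{j\ge1}\frac9{2j(j+1)X}=\frac{9(\log X+1)}{2X}$$
in absolute value. For a non-trivial zero, partial integration and the monotonicity of $u$ show that
$|\int_0^{1/X}u(y)(Xy)^{\rho-1}dy|\le9/(X|\rho|)$. So the integral over $[1/X,1]$ differs from
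$W(\rho)X^{\rho-1}$ by at most $9/(X|\rho|)$. Altogether,
$$|P-wB|\le R+\frac{5\log X}X.$$
Finally $E=(wB-P)/w+(1/w-1)P$, where $1-9/X\le w\le1$ and $0\le P\ll\log X$. \qed

\begin{Lem}\label{lower}
For every finite set $\cal P$ of primes different from $q$,
\begin{equation}\label{key}
\gamma_q\ge\gamma+\sum_{p\in\cal P}\lambda_p-1.0001R-\frac5{\sqrt X}.
\end{equation}
If $\nu=\nu_p$ is even, then
$$\lambda_p\ge\mu_p:=\Bigl(\kappa_p-\frac9X\Bigr)\log p,\qquad\text{where}\quad
\kappa_p=\frac{\nu-1}{p^{\nu-1}-1}-\frac{\nu+p^{-\nu/2}}{p^\nu-1}.$$
\end{Lem}
{\it Proof}. Let $p\ne q$. If $\nu$ is even, use $g\le1$ for the terms $j=3\nu/2,5\nu/2,\dots$ in
$\lambda_p$. This gives
\begin{equation}\label{local}
\lambda_p\ge\bigl(\kappa_p-p^{-\nu/2}g(p^{\nu/2}/X)\bigr)\log p\ge\mu_p.
\end{equation}
Put $f(t)=t^{-2}g(t^2/X)$, a non-increasing function. We claim that
$\lambda_p\ge-1.001f(p)\log p$.

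If $\nu$ is odd, then $\lambda_p=a_p(1)\ge0$. If $\nu\ge4$ is even, then
$\kappa_p\ge((\nu-1)p-\nu-1)/(p^\nu-1)>0$ and $p^{-\nu/2}g(p^{\nu/2}/X)\le f(p)$, so the claim
follows from (\ref{local}). If $\nu=2$, then $\kappa_p=1/p-1/(p^2-1)\ge1/(3p)$. For $p\le\sqrt X$
this gives $\mu_p\ge0$. For $p>\sqrt X$ we have $f(p)=p^{-2}$, and (\ref{local}) gives
$\lambda_p\ge-\log p/(p^2-1)$. This proves the claim.

Since $\sum_{p\le t}\log p<1.01624\,t$ \cite[Theorem 9]{RS}, partial summation yields
$$1.001\sum_pf(p)\log p\le1.0173\int_0^\infty f(t)\,dt
=\frac{1.0173\,W(\frac12)}{\sqrt X}<\frac{4.58}{\sqrt X}.$$
For $p=q$, separating the powers $q^j\le X$ from the others gives
$$\lambda_q\ge-\frac{9\log X}X-\frac{1.1\log q}X\ge-\frac{10\log X}X.$$
Now (\ref{key}) follows from Lemma \ref{explicit}, because $15.001\log X<0.42\sqrt X$. \qed

\section{Divisibility of tau by large primes}
We first use Theorem \ref{half}. Let $q>100$ and $X=q^{3/\eta}$. In the critical strip
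$|W(\rho)|\le9/|\rho|$. By (\ref{mult}), (\ref{degrees}) and Lemmas \ref{zeros}(i) and \ref{disc},
the sum over zeros in $R$ is at most $18X^{-\eta}\cdot4q\log q/\eta$. Therefore
\begin{equation}\label{Rhalf}
R\le\frac{3\delta\log q}\eta+\frac{72\log q}{\eta q^2}<\frac{3.73\log q}{\eta q}.
\end{equation}
Taking $\cal P$ empty in (\ref{key}), we find that
\begin{equation}\label{boundhalf}
\gamma_q>\gamma-\frac{4\log q}{\eta q}\qquad(q>100).
\end{equation}
Remark. The weight $12$ entered only through its parity and the bound $\ell\le2\log q$.
So (\ref{boundhalf}) also holds, at their non-exceptional primes, for the cusp forms of weights
$16,18,20,22,26$ studied in \cite{CLM}.\\

Now assume instead the Riemann hypothesis for $\zeta_{M_1}$ and $\zeta_{M_2}$. Since
$1+9\cdot1.4/\sqrt X<1.026$, Lemma \ref{zeros}(ii) gives in the same way
\begin{equation}\label{RGRH}
R\le\delta\Bigl(\log X-\frac73\Bigr)
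+\frac{1.026}{\sqrt X}\left(1.591\,\frac{q^2+1}{q+1}\,(\ell-3)+72\delta\right).
\end{equation}
For $q\ge29$ take $X=q^4$. Then $\delta<1.0012/q$ and $\ell<\log q+1.28$, so (\ref{RGRH}) gives
$qR<5.64\log q-5.05$. By (\ref{key}) with $\cal P$ empty,
\begin{equation}\label{boundGRH}
\gamma_q>\gamma-\frac{6(\log q-1)}q>0.08\qquad(q\ge29).
\end{equation}

\section{Numerical bounds for the remaining constants}
The non-exceptional primes below $29$ are $11,13,17$ and $19$. For them we keep the Riemann
hypothesis for $\zeta_{M_1}$ and $\zeta_{M_2}$, take $X=500^2$, and use the following sets in
(\ref{key}):
\begin{align*}
q=11:\quad&{\cal P}=\{2,19,29,199,337,421,433,443\},\\
q=13:\quad&{\cal P}=\{7,11\},\\
q=17:\quad&{\cal P}=\{239,257,263,461,757,911,1031,\\
&\qquad\quad 1319,1451,1571,1579,1657,1741\},\\
q=19:\quad&{\cal P}=\{89,499,557\}.
\end{align*}
For $q=11$ we have $\nu_2=4$, since $11$ divides $\tau(8)=84480$ but not $\tau(2)=-24$.
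Every other prime $p$ listed satisfies $q\mid\tau(p)$, so that $\nu_p=2$. These divisibilities can
be checked by multiplicativity and Ramanujan's recursion \cite{Ra}
$$(n-1)\tau(n)=\sum_{m\ge1}(-1)^{m+1}(2m+1)\Bigl(n-1-\frac{9m(m+1)}2\Bigr)
\tau\Bigl(n-\frac{m(m+1)}2\Bigr),$$
in which $\tau(j)=0$ for $j\le0$.

Table 1 gives a lower bound for $\sum_{p\in\cal P}\mu_p$ and the upper bound for
$1.0001R+5/\sqrt X$ that comes from (\ref{RGRH}). The last column follows from Lemma \ref{lower}
and $\gamma>0.57721$.\\

\centerline{{\bf Table 1:} Lower bounds for $\gamma_q$ under GRH}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$q$&$\delta$&$\ell$&$\sum\mu_p$&$1.0001R+5/\sqrt X$&$\gamma_q$\\ \hline\hline
$11$&$11/120$&$4.79579\cdots$&$>0.4439$&$<1.0088$&$>0.012$\\ \hline
$13$&$13/168$&$4.73529\cdots$&$>0.4352$&$<0.8716$&$>0.140$\\ \hline
$17$&$17/288$&$4.66646\cdots$&$>0.1270$&$<0.7024$&$>0.001$\\ \hline
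$19$&$19/360$&$4.64911\cdots$&$>0.0730$&$<0.6482$&$>0.002$\\ \hline
\end{tabular}
\end{center}

\noindent We can now assemble the main result.

\begin{Thm}\label{main}
Let $q$ be any odd prime.

\noindent {\rm (a)} There is an integer $k=k(q)\ge1$ such that Ramanujan's formula
{\rm (\ref{claim})} is true for $r\le k+\delta$ and false for $r>k+\delta$.

\noindent {\rm (b)} Let $\eta$ be as in Theorem {\rm \ref{half}}. If $q>100$ and
$q/\log q\ge4/(\gamma\eta)$, then $\gamma_q>0$ and $k=1$. With $\eta=1/32$ this applies to all
$q>1650$.

\noindent {\rm (c)} Under GRH, $\gamma_q>0$ and $k=1$ for every odd prime $q$. For a given
non-exceptional $q$, the Riemann hypothesis for $\zeta_{M_1}$ and $\zeta_{M_2}$ suffices.

\noindent In cases {\rm (b)} and {\rm (c)},
$$\sum_{n\le x}t_n-C\int_1^x\frac{dt}{\log^\delta t}\sim
-\delta\gamma_qC\,\frac{x}{\log^{1+\delta}x}.$$
\end{Thm}
{\it Proof}. Part (a) follows from Corollary \ref{order}. By the same corollary, the other
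assertions reduce to $\gamma_q>0$. For the five odd exceptional primes this is contained in
\cite[Table 1]{Mo}. For the other primes, (b) follows from (\ref{boundhalf}), and (c) follows from
(\ref{boundGRH}) and Table 1 above. \qed\\

\noindent Remark. By (a) and (b) there is a single value of $r$ for which (\ref{claim}) fails for
all odd primes. Also, Landau's approximation $Cx/\log^\delta x$ is asymptotically better than
Ramanujan's integral when $\gamma_q>1/2$ \cite[Corollary 1]{CLM}. By (\ref{boundhalf}) this is the
case for all large $q$. Under GRH, by (\ref{boundGRH}), it is the case for all non-exceptional
$q\ge389$.

\section{On a conjecture of Lehmer}\label{lehmer}
Lehmer's conjecture \cite{Le} is that $\tau(n)$ never vanishes. It decides whether the constant
$\gamma$ in (\ref{boundhalf}) is best possible. The proof below again uses Theorem \ref{half}.

\begin{Thm}
Let $L=\sum_{\tau(p)=0}\log p/(p+1)\in[0,\infty]$. Then
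$$\liminf_{q\to\infty}\gamma_q=\gamma+L,$$
and $\gamma_q\to\gamma+L$ along a set of primes of relative density one. In particular, Lehmer's
conjecture holds if and only if $\liminf\gamma_q=\gamma$.
\end{Thm}
{\it Proof}. We first recall that $\tau(p)\ne0$ implies $\tau(p^j)\ne0$ for all $j$. Indeed, if
$\tau(p^j)=0$, then $\tau(p)^2/p^{11}=2+\xi+\xi^{-1}$ for a root of unity $\xi\ne1$. This rational
number must be $0,1,2$ or $3$. So $\tau(p)=0$, as $\tau(2)\ne\pm2^6$ and $\tau(3)\ne\pm3^6$.
Hence Lehmer's conjecture is equivalent to $L=0$.

Take $X=q^{3/\eta}$, so that $R\to0$ by (\ref{Rhalf}). If $\tau(p)=0$, then $\nu_p=2$ for all
$q\ne p$, and $\lambda_p\to\log p/(p+1)$ as $q\to\infty$. Applying (\ref{key}) to finite sets of such
primes gives $\liminf\gamma_q\ge\gamma+L$.

For the upper bound we may assume that $L<\infty$. We always have $\lambda_p\le a_p(1)$, and
$\lambda_p<0$ if $\nu_p=2$ and $p>X$. Also $a_q(1)\to0$. So Lemma \ref{explicit} gives
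$$\gamma_q\le\gamma+L+\sum_{\nu_p\ge3}a_p(1)
+\sum_{\substack{p\le X,\ q\mid\tau(p)\\ \tau(p)\ne0}}\frac{\log p}{p}+o(1).$$
In the first sum $a_p(1)\le2\log p/(p^2-1)$, and only primes with $\tau(p)\ne0$ occur. For each such
prime $\nu_p\to\infty$ as $q\to\infty$, by the first paragraph. The first sum therefore tends to zero
by dominated convergence.

Now let $q$ range over $(Q,2Q]$. For $p\le(2Q)^{3/\eta}$, a non-zero $\tau(p)$ has $O(1)$ prime
factors exceeding $Q$, since $|\tau(p)|\le2p^{11/2}$. The total of the second sum over these $q$ is
thus $O(\log Q)$. It follows that the second sum is at most $Q^{-1/2}$ for all but
$O(Q^{1/2}\log Q)$ of them. \qed

\begin{thebibliography}{99}
\bibitem{BO} B.C. Berndt and K. Ono, Ramanujan's unpublished manuscript on the partition and tau
functions with proofs and commentary, {\it S\'em. Lothar. Combin.} {\bf 42} (1999), Art. B42c.
\bibitem{CMM} S. Charlton, A. Medvedovsky and P. Moree, Euler--Kronecker constants of modular forms:
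beyond Dirichlet $L$-series, arXiv:2412.01803.
\bibitem{CLM} A. Ciolan, A. Languasco and P. Moree, Landau and Ramanujan approximations for divisor
sums and coefficients of cusp forms, {\it J. Math. Anal. Appl.} {\bf 519} (2023), 126854;
arXiv:2109.03288.
\bibitem{CT} Cureton and Thorner, preprint on a zero-free half-plane for Dedekind zeta functions
(2026), as quoted in \cite{FSW} and \cite{X1}.
\bibitem{Ed} B. Edixhoven, The weight in Serre's conjectures on modular forms, {\it Invent. Math.}
{\bf 109} (1992), 563--594.
\bibitem{FLM} K. Ford, F. Luca and P. Moree, Values of the Euler $\varphi$-function not divisible by a
given odd prime, and the distribution of Euler--Kronecker constants for cyclotomic fields,
{\it Math. Comp.} {\bf 83} (2014), 1447--1476.
\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, Some applications of the quasi-Riemann hypothesis to
class groups and small generators of number fields, arXiv:2610.18491.
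\bibitem{Ih} Y. Ihara, On the Euler--Kronecker constants of global fields and primes with small norms,
in {\it Algebraic geometry and number theory}, Progr. Math. {\bf 253} (2006), 407--451.
\bibitem{Le} D.H. Lehmer, The vanishing of Ramanujan's function $\tau(n)$, {\it Duke Math. J.}
{\bf 14} (1947), 429--433.
\bibitem{Li} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and
Quasi-Riemann Hypothesis, arXiv:2610.26835.
\bibitem{MT} H. Moon and Y. Taguchi, Refinement of Tate's discriminant bound and non-existence theorems
for mod $p$ Galois representations, {\it Doc. Math.}, Extra Vol. (2003), 641--654.
\bibitem{Mo} P. Moree, On some claims in Ramanujan's `unpublished' manuscript on the partition and tau
functions, {\it Ramanujan J.} {\bf 8} (2004), 317--330; arXiv:math/0201265.
\bibitem{MMS} M.R. Murty, V.K. Murty and N. Saradha, Modular forms and the Chebotarev density theorem,
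{\it Amer. J. Math.} {\bf 110} (1988), 253--281.
\bibitem{OA} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$, preprint,
30 September 2026.
\bibitem{Ra} S. Ramanujan, On certain arithmetical functions, {\it Trans. Cambridge Philos. Soc.}
{\bf 22} (1916), 159--184.
\bibitem{RS} J.B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers,
{\it Illinois J. Math.} {\bf 6} (1962), 64--94.
\bibitem{Se} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, {\it Enseign. Math.}
{\bf 22} (1976), 227--260.
\bibitem{LF} J.-P. Serre, {\it Local fields}, Springer, New York, 1979.
\bibitem{St} H.M. Stark, Some effective cases of the Brauer--Siegel theorem, {\it Invent. Math.}
{\bf 23} (1974), 135--152.
\bibitem{SD} H.P.F. Swinnerton-Dyer, On $l$-adic representations and congruences for coefficients of
modular forms, Lecture Notes in Math. {\bf 350} (1973), 1--55.
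\bibitem{X1} A classification of simple congruences for modular and mock modular forms of weights
$1/2$ and $3/2$, arXiv:2612.08983.
\bibitem{X2} An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions,
arXiv:2612.21460.
\end{thebibliography}
\end{document}
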